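\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\pr}{\noindent\textit{Proof. }}
\newcommand{\fin}{\hfill$\diamondsuit$\medskip}
\newcommand{\LL}{\mathcal L}

\begin{document}

\begin{center}
{\LARGE\bf Phase transition for weighted parking,\\[1mm] renewal sets and the standard coalescent\\[1mm] with sum kernel}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small\noindent
\textbf{Abstract.} We study the stochastic coalescent in which clusters of masses $x$ and $x'$ merge at rate $x^\gamma+x'^\gamma$, $0<\gamma<1$, started from $m$ clusters of mass $1/m$. Fournier obtained limit points of these processes, as $m\to\infty$, by compactness. We prove that the whole sequence converges, and we identify the limit. Following Chassaing \& Louchard's treatment of the additive case, we realize the clusters as blocks of cars parked on a circle. In the clock of the parking process, the law of the blocks turns out to be an exact product. A giant block emerges when the number of blocks is of order $m^\beta$, where $\beta=\beta(\gamma)$ is an anomalous exponent. The sizes of blocks during this phase transition are described by a subordinator.

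\medskip\noindent\textbf{A.M.S. Classification.} 60K35, 60J90, 60F05, 60K05, 60C05.
\end{quotation}

\section{Main results}

\subsection{Emergence of a giant block}

Fix $0<\gamma<1$, and consider $m$ parking places on a circle, all empty at time $0$. A \emph{block} consists of an empty place and of the run of occupied places, possibly void, that precedes it. Its size is the number of its places. Cars enter a block of size $x$ at rate $x^\gamma$. A car drives clockwise and parks on the empty place that ends its block, so that this block merges with the next one. A full circle counts as one block of size $m$.

Let $B^m(s)$ be the decreasing sequence of sizes of blocks at time $s$, completed by zeros, and let $B^{m,\ell}$ be this sequence when $\ell$ places remain empty. Let $\Delta$ be the set of decreasing nonnegative sequences with sum $1$, with the $\ell^1$ distance.

For $\gamma=1$ the model is hashing with linear probing. Chassaing \& Louchard \cite{CL} showed that a giant block then appears for $\ell=\Theta(\sqrt m)$, and that the blocks follow the standard additive coalescent. Their idea is that a mean-field coalescent can be realized, and analysed, through blocks which only ever swallow their right neighbour. We use this idea for $\gamma<1$. We have:

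\begin{theo}\label{phase}
There is an exponent $\beta=\beta(\gamma)$, with $0<\beta<\gamma$ and $\beta\le1/2$, such that, as $m\to\infty$:
\begin{itemize}
\item[(i)] if $m^\beta=o(\ell)$, then $B_1^{m,\ell}/m\to0$ in probability;
\item[(ii)] if $\ell=o(m^\beta)$, then $B_1^{m,\ell}/m\to1$ in probability;
\item[(iii)] if $\ell_i/m^\beta\to\lambda_i\in(0,\infty)$ for $1\le i\le k$, then $(B^{m,\ell_i}/m)_{i\le k}$ converges in law in $\Delta^k$, to a limit that depends only on $\gamma$ and the $\lambda_i$.
\end{itemize}
\end{theo}

\subsection{Coalescence}

In the stochastic coalescent, or Marcus--Lushnikov process, with kernel $K$, each pair of clusters with masses $x,x'$ merges at rate $K(x,x')$. Throughout the paper $K$ is the \emph{sum kernel}
\[K(x,x')=x^\gamma+x'^\gamma .\]
Let $X^m(t)\in\Delta$ be the ranked masses of this process started from $m$ clusters of mass $1/m$, and let $N^m(t)$ be its number of clusters.

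For the constant kernel, these processes converge to Kingman's coalescent \cite{KIN}. For the additive kernel they converge, after a shift of time, to the standard additive coalescent \cite{EP,AP,BER}. Aldous \cite[Section 5]{A99} asked for such a \emph{standard coalescent}, issued from dust, for other non-gelling kernels. For the sum kernel, the best published result that we know is Fournier's \cite{F2}: the sequence $X^m$ is tight, and its limit points are coalescents started from dust. That argument does not show that the limit point is unique, and it does not give its law. We have:

\begin{theo}\label{standard}
The finite-dimensional distributions of
\[\big(X^m(t),\ m^{-\beta}N^m(t)\big)_{t>0}\]
converge, in $\Delta\times(0,\infty)$, to those of a process $(X(t),\Lambda(t))_{t>0}$. Moreover $X_1(t)\to0$ in probability as $t\to0$.
\end{theo}

The law of $X$ is specified in Theorems \ref{biased} and \ref{entrance}.

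\subsection{Renewal sets}

Define $p_s(x)$, for $s\ge0$ and integers $x\ge1$, by the triangular system
\begin{equation}\label{ode}
\frac{d}{ds}p_s(x)=\sum_{x'<x}x'^\gamma\,p_s(x')\,p_s(x-x')-x^\gamma p_s(x),\qquad p_0(x)=1_{x=1}.
\end{equation}

\begin{theo}\label{product}
Let $Z$ be a nonempty set of places, cutting the circle into arcs of lengths $x_1,\dots,x_k$. The probability that $Z$ is the set of empty places at time $s$ is $p_s(x_1)\cdots p_s(x_k)$.
\end{theo}

There is no normalizing constant, and $p_s$ does not depend on $m$. Product formulas for the coalescent with solvable kernels go back to Lushnikov \cite{LUS}. On the infinite line, for a two-sided version of our model, the renewal property and the link with Smoluchowski's equation appear in Berger, Procaccia, Schmid \& Sharon \cite{BPSS}.

Set $\mu_a=\sum_xx^ap_s(x)$, $\mu=\mu_1$ and $\sigma=\mu_2/\mu_1$. These are functions of $s$. The next theorem is the analytic input of the paper.

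\begin{theo}\label{critical}
There is $S<\infty$ such that, for $s<S$, $p_s$ is a probability distribution with finite moments, and $\sigma$ increases continuously from $1$ to $\infty$ on $[0,S)$. The limit
\[\beta=\lim_{s\uparrow S}\Big(1-\frac{\mu_\gamma\,\mu_2}{2\mu_1\,\mu_{1+\gamma}}\Big)\]
exists, and satisfies $0<\beta<\gamma$ and $\beta\le1/2$. There are positive constants $c_1,c_2$, and an infinite measure $\nu$ on $(0,\infty)$ with $\int x\,\nu(dx)=1$, such that, as $s\uparrow S$,
\[\sigma\sim c_1(S-s)^{-1/(\gamma-\beta)},\qquad \mu\sim c_2\,\sigma^{1-\beta},\]
\[F_s(z):=\frac\sigma\mu\sum_x(1-e^{-zx/\sigma})p_s(x)\longrightarrow F(z):=\int(1-e^{-zx})\,\nu(dx).\]
Furthermore,
\begin{equation}\label{profile}
\frac{zF'(z)}{F(z)}=\beta+(1-\beta)\frac{\int x^\gamma e^{-zx}\nu(dx)}{\int x^\gamma\nu(dx)} .
\end{equation}
\end{theo}

Up to a change of time, $p_s/\mu$ solves Smoluchowski's equation. Relation (\ref{profile}) says that $\nu$ is a self-similar profile, and $1+\beta$ is the exponent $\tau$ of van Dongen \& Ernst \cite{DE}. Fournier \& Lauren\c cot \cite{FL} proved that $1<\tau<\min(3/2,1+\gamma)$ for every profile with finite mass. Ca\~nizo \& Mischler \cite{CM} proved that such a profile is determined by its mass and by $\tau$. The published convergence theorems that we know, such as \cite{MP,CT}, do not cover the sum kernel. We therefore prove what the finite system requires, namely exact power laws for one initial condition.

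\subsection{Size-biased permutations}

Let $u$ be the potential density of the subordinator with Laplace exponent $F$, so that $\int_0^\infty e^{-zx}u(x)\,dx=1/F(z)$. We shall see that $u$ exists, and is continuous and nonincreasing on $(0,\infty)$. Let $\ell_\gamma$ be the set of decreasing nonnegative sequences with $\sum x_i^\gamma<\infty$, with the distance $\sum|x_i^\gamma-x_i'^\gamma|$.

\begin{theo}\label{biased}
Assume that $m\to\infty$, $s<S$ and $m/\sigma\to y\in(0,\infty)$. Then $B^m(s)/m$ converges in law, in $\ell_\gamma$, to a sequence $B(y)\in\Delta$. The size-biased permutation $(R_j)_{j\ge1}$ of $yB(y)$ satisfies, on $\{x_1+\dots+x_j<y\}$,
\begin{equation}\label{law}
\Pr(R_1\in dx_1,\dots,R_j\in dx_j)=\frac{(j-1)!\ u^{*j}(y-x_1-\dots-x_j)}{\prod_{i<j}(y-x_1-\dots-x_i)}\prod_{i\le j}x_i\,\nu(dx_i).
\end{equation}
Almost surely, either $R_1=y$, or $R_1+\dots+R_j<y$ for every $j$. As $y$ goes from $0$ to $\infty$, $\Pr(R_1<y)$ increases from $\beta$ to $1$.
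\end{theo}

Thus the phase transition takes place in a time window of width $m^{\beta-\gamma}$, and the exponent $\beta$ is also a probability. To restart the coalescent from $B(y)$, we use the following known result.

\begin{theo}[Fournier \cite{F1}; see also \cite{FLO}]\label{feller}
For each $x\in\ell_\gamma$ there is a process with paths in the Skorohod space $D([0,\infty),\ell_\gamma)$, the $K$-coalescent started from $x$, with the following property. If $x^n$ are finite sequences and $x^n\to x$ in $\ell_\gamma$, the Marcus--Lushnikov processes started from $x^n$ converge in law to it, in that space.
\end{theo}

\begin{theo}\label{entrance}
As $y\to\infty$, the finite-dimensional distributions, at positive times, of the $K$-coalescent started from $B(y)$ converge to those of $X$.
\end{theo}

The paper is organized as follows. Section \ref{park} connects parking with the coalescent and with renewal theory, and proves Theorem \ref{product}. Section \ref{max} proves Theorem \ref{critical} by a maximum principle. Theorem \ref{biased} is proved in Section \ref{sample}, and Theorems \ref{phase}, \ref{standard} and \ref{entrance} in Section \ref{coal}. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $\gamma$.

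\section{Parking on the circle and on the half-line}\label{park}

\subsection{Connection between parking and coalescence}

Let $N_s$ be the number of empty places at time $s$. The next proposition extends the computation of \cite[Section 1.4]{CL}.

\begin{pro}\label{mean}
The process $B^m$ is Markov. When $N_s\ge2$, each pair of blocks, with sizes $x$ and $x'$, merges at rate $K(x,x')/(N_s-1)$.
\end{pro}

\pr Label the places by a uniform random permutation, and regard each block as a set of labels. We claim that, given the history of this partition, the cyclic order of the blocks is uniform. This holds at time $0$. Assume that it holds when there are $k$ blocks. The time of the next arrival, and the block that receives it, do not depend on the order. The successor of this block is uniform among the $k-1$ others. Given the successor, the cyclic order after the merger is again uniform. This proves the claim and gives the rates. \fin

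We may therefore construct $X^m$ from the parking process, by
\begin{equation}\label{clock}
X^m(t(s))=\frac{B^m(s)}m,\qquad t(s)=m^\gamma\int_0^s\frac{1_{N_r\ge2}}{N_r-1}\,dr,
\end{equation}
with $X^m=(1,0,\dots)$ after the last merger.

\subsection{Proof of Theorem \ref{product}}

An empty place is filled at rate $g^\gamma$, where $g$ is its distance to the previous empty place. So the state $Z$ is left at rate $\sum_ix_i^\gamma$. It is entered from the states obtained by adding one empty place, at distance $x'<x_i$ from the beginning of the $i$th arc, at rate $x'^\gamma$. By (\ref{ode}) and Leibniz's rule, the products $\prod_ip_s(x_i)$ solve the resulting forward equations. These equations form a closed linear system on the nonempty sets $Z$, and the initial conditions agree. \fin

Consider now the same dynamics on $\{1,2,\dots\}$, with place $0$ kept empty forever. Its restriction to $\{1,\dots,n\}$ is a finite Markov chain. The proof above applies to the configurations of this chain in which $n$ is empty. Consequently $p_s$ is the law, possibly defective, of the first empty place $\xi_s\ge1$, and
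\[u_s(n):=\sum_{k\ge0}p_s^{*k}(n)=\Pr(n\textrm{ is empty at time }s).\]

\begin{pro}\label{mono}
The sequence $n\mapsto u_s(n)$ is nonincreasing.
\end{pro}

\pr Filling some places can only increase the rates at which the others are filled. Hence two systems can be coupled so as to preserve the inclusion of their sets of empty places. Compare the system above with the one in which place $1$ is kept empty forever. Place $n+1$ is empty with probability $u_s(n+1)$ in the first, and $u_s(n)$ in the second. \fin

Set $S=\sup\{s:E\xi_s<\infty\}$, and let $\xi'_s$ be an independent copy of $\xi_s$.

\begin{lem}\label{moments}
We have $S\ge1$, and if $S<\infty$ then $\mu\to\infty$ as $s\uparrow S$. On $[0,S)$, all moments of $\xi_s$ are locally bounded, and for $\varphi$ with polynomial growth
\begin{equation}\label{weak}
\frac{d}{ds}E\varphi(\xi_s)=E\big[\xi_s^\gamma\big(\varphi(\xi_s+\xi'_s)-\varphi(\xi_s)\big)\big].
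\end{equation}
\end{lem}

\pr By (\ref{ode}), relation (\ref{weak}) holds at all times if $\varphi$ is constant on some $[n,\infty]$, the expectation on the right being restricted to $\xi_s<n$. For $\varphi=\min(x,n)$, the right side is at most $(E\varphi(\xi_s))^2$. This gives the first two assertions, as $\xi_s$ is nondecreasing in $s$. For $\varphi=\min(x,n)^j$, the right side is at most $C_j\,\mu\,E\varphi(\xi_s)$, and Gronwall's lemma bounds the moments. The general case of (\ref{weak}) follows by dominated convergence. \fin

\subsection{On the block containing a given place}

By Theorem \ref{product}, the block containing a given place of the circle has size $x<m$ with probability
\begin{equation}\label{tagged}
x\,p_s(x)\,u_s(m-x).
\end{equation}
For $x=m$, this is the probability that exactly one place is empty.

\begin{lem}\label{early}
Let $s<S$, $y=m/\sigma\ge1$ and $0<\delta<1$. Then
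\[\Pr\big(B_1^m(s)>\delta m\big)\le\frac1{\delta^2y},\qquad E\Big(\frac{\mu N_s}m-1\Big)^2\le\frac2y .\]
\end{lem}

\pr Set $e_n=\mu u_s(n)-1$. As $q\to0$,
\[\sum_{n\ge0}e_ne^{-qn}=\frac{\mu}{E(1-e^{-q\xi_s})}-\frac1{1-e^{-q}}\longrightarrow\frac{\sigma-1}2 .\]
Since $e_n$ is nonincreasing, it decreases to $0$, and $\sum e_n\le\sigma/2$. In particular $e_n\le\sigma/m$ for $n\ge m/2$.

By (\ref{tagged}), the block containing a given place has size at most $\delta m$ with probability at least $\mu^{-1}\sum_{x\le\delta m}xp_s(x)\ge1-1/(\delta y)$. By rotation invariance, this place lies in the largest block with conditional probability $B_1^m(s)/m$. The first inequality follows.

Theorem \ref{product} also gives $EN_s=mu_s(m)\ge m/\mu$, and
\[\mu^2EN_s^2=m\sum_{j=1}^m(1+e_j)(1+e_{m-j})\le m\Big(m+\sigma+\frac{\sigma^2}m\Big).\]
The second inequality follows. \fin

\section{Proof of Theorem \ref{critical}}\label{max}

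For $\gamma=1$, the set of occupied places does not depend on the order of arrivals, and \cite{CL} reads the blocks at all times on a single path. This fails for $\gamma<1$. We use instead a local version $\zeta$ of the exponent $\beta$, and we show that the one-sided dynamics averages it. The strategy recalls the steepness argument of Kolmogorov, Petrovskii \& Piskunov \cite{KPP}.

\subsection{A maximum principle}

In this section $s<S$, dots denote derivatives in $s$, and primes denote derivatives in $q\ge0$. Set
\[\Phi(q)=E(1-e^{-q\xi_s}),\qquad A(q)=E(\xi_s^\gamma e^{-q\xi_s}),\qquad M=A(0)=\mu_\gamma,\]
\[\theta=\frac{q\Phi'}\Phi,\qquad h=-\frac A{A'},\qquad\zeta=\theta+h\theta' .\]
By Lemma \ref{moments}, these functions are smooth in $q\in[0,\infty)$, and they and their $q$-derivatives are $C^1$ in $s$. Since $\xi_s\ge1$, we have $h\le1$. Hence $\zeta$ is bounded on $[0,s_1]\times[0,\infty)$ for each $s_1<S$. The definition of $\zeta$ means that, for every constant $b$,
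\begin{equation}\label{tangent}
\Big(\frac{\theta-b}A\Big)'=(\zeta-b)\Big(\frac1A\Big)' .
\end{equation}
Relation (\ref{weak}) gives $\dot\Phi=\Phi A$, $\dot\mu=\mu M$ and $\dot\sigma=2\mu_{1+\gamma}$. As $\theta(0)=1$ and $\theta'(0)=-\sigma/2$, we obtain
\begin{equation}\label{zero}
\zeta(0)=1-\frac{\mu_\gamma\mu_2}{2\mu_1\mu_{1+\gamma}},\qquad\frac{\dot\sigma}\sigma=\frac M{1-\zeta(0)} .
\end{equation}

Set $c_\gamma=\gamma/\Gamma(1-\gamma)$, $\pi(dr)=c_\gamma r^{-1-\gamma}dr$, and
\[Dg(q)=\int_0^\infty\big(g(q+r)-g(q)\big)\,\pi(dr).\]
The operator $D$ maps $e^{-qx}$ to $-x^\gamma e^{-qx}$. Differentiating this identity in $x$ gives its action on $qxe^{-qx}$. Thus
\begin{equation}\label{D}
A=D\Phi,\qquad D(q\Phi')=\gamma A+qA' .
\end{equation}
For $r>q$, define the positive kernel
\[J(q,r)=\Big(\frac1A\Big)'(r)\int_r^\infty\Phi(\rho)A(\rho)\Big(1+\frac{(1+\gamma)h(q)}{\rho-q}\Big)\frac{c_\gamma\,d\rho}{(\rho-q)^{1+\gamma}} .\]
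Set $J(q,r)=0$ for $r\le q$, and $\LL g(q)=\int(g(r)-g(q))J(q,r)\,dr$.

\begin{pro}\label{harm}
We have $\dot\zeta=\LL\zeta$. If $g$ is nondecreasing, then
\begin{equation}\label{upper}
0\le\LL g(q)\le3\int_0^\infty\Phi(q+r)\big(g(q+r)-g(q)\big)\,\pi(dr).
\end{equation}
\end{pro}

\pr Fix $q$, and set $\tilde g(\rho)=A(\rho)\int_q^\rho(g(r)-g(q))(1/A)'(r)\,dr$. By Fubini's theorem,
\begin{equation}\label{fub}
\LL g(q)=\int_q^\infty\Phi(\rho)\tilde g(\rho)\Big(1+\frac{(1+\gamma)h(q)}{\rho-q}\Big)\frac{c_\gamma\,d\rho}{(\rho-q)^{1+\gamma}} .
\end{equation}
If $g$ is nondecreasing, then $0\le\tilde g(\rho)\le(g(\rho)-g(q))(1-A(\rho)/A(q))$. By convexity of $A$, the last factor is at most $\min(1,(\rho-q)/h(q))$. This proves (\ref{upper}). It also shows that the integrals converge absolutely when $g$ is bounded and locally Lipschitz.

From $\dot\Phi=\Phi A$ and (\ref{D}),
\[\dot\theta=qA'=D(\Phi\theta)-\gamma A,\qquad\dot A=D(\Phi A).\]
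Freeze the numbers $b=\zeta(q)$ and $k=\theta'(q)/A'(q)$, and set $v=\theta-b-kA$. Then $v(q)=v'(q)=0$, and by (\ref{tangent}) $v=\tilde\zeta$ on $[q,\infty)$. The function $f=\dot\theta-k\dot A$ equals $D(\Phi v)+(b-\gamma)A$. Differentiating $\zeta=\theta-A\theta'/A'$ in $s$ gives
\[\dot\zeta(q)=f(q)+h(q)f'(q).\]
The multiple of $A$ contributes nothing, since $A+hA'=0$. As $\Phi v$ vanishes to second order at $q$, an integration by parts gives
\[\big(D(\Phi v)\big)'(q)=(1+\gamma)\int_q^\infty(\Phi v)(\rho)\,\frac{c_\gamma\,d\rho}{(\rho-q)^{2+\gamma}} .\]
Hence $\dot\zeta(q)$ is the right side of (\ref{fub}) for $g=\zeta$. \fin

\begin{lem}\label{bounds}
We have $0\le\zeta\le1/2$. Consequently
\begin{equation}\label{comp}
M\le\dot\sigma/\sigma\le2M,\qquad\mu\sigma^{\gamma-1}\le M\le2\mu\sigma^{\gamma-1}.
\end{equation}
\end{lem}

\pr At $s=0$, $\zeta(q)=(e^q-1-q)/(e^q-1)^2$, which lies in $(0,1/2]$. Let $g(q)=(1+q)^{\gamma/2}$. By (\ref{upper}) and $\Phi\le1$, we have $\LL g\le C$. For $\varepsilon>0$, the function
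\[\zeta-\tfrac12-\varepsilon\big(g+(C+1)s\big)\]
is negative at $s=0$, and tends to $-\infty$ with $q$, locally uniformly in $s$. At a first zero, its image under $\LL$ would be nonpositive, so its time derivative would be at most $-\varepsilon$. This is impossible, and thus $\zeta\le1/2$. The same argument applies to $-\zeta$.

The first part of (\ref{comp}) now follows from (\ref{zero}). Jensen's inequality for the law $xp_s(x)/\mu$ gives $M\ge\mu\sigma^{\gamma-1}$ and $\mu_{1+\gamma}\le\mu\sigma^\gamma$. Finally $M\sigma\le\dot\sigma=2\mu_{1+\gamma}$. \fin

\subsection{Small blocks}

Set $W(q)=\int_q^\infty\Phi\,d\pi$, so that $W(0)=M$, and set $\eta=c_\gamma/4<\gamma$.

\begin{lem}\label{small}
For $q>0$,
\[c\,\Phi(q)q^{-\gamma}\le W(q)\le M\min\big(1,(\sigma q)^{-\eta}\big),\qquad E[\xi_s^\gamma;\xi_s\le1/q]\le CW(q).\]
Moreover $M\ge c\sigma^\eta$, $S<\infty$, and $\sigma\to\infty$ as $s\uparrow S$.
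\end{lem}

\pr The first inequality holds because $\Phi$ increases. For the last one, write $W(q)=E\int_q^\infty(1-e^{-r\xi_s})\pi(dr)$, and keep only $r\ge1/\xi_s$ on the event $\xi_s\le1/q$.

For $r\ge q$, the time derivative of $\log(\Phi(r)/\Phi(q))$ is $A(r)-A(q)\le0$. So $W(q)/\Phi(q)$ is nonincreasing in $s$. If $1/\sigma\le q\le1$, we evaluate this ratio at the earlier time when $\sigma=1/q$. At that time $W(q)\le M\le2\mu q^{1-\gamma}$ and $\Phi(q)\ge\mu q-\mu_2q^2/2=\mu q/2$. Therefore
\[W(q)\le4\Phi(q)q^{-\gamma}.\]
This also holds for $q\ge1$, since then $\Phi(q)\ge1/2$ and $W(q)\le q^{-\gamma}$. As $-qW'=c_\gamma\Phi q^{-\gamma}$, we get $-qW'\ge\eta W$ for $q\ge1/\sigma$, which gives the upper bound on $W$.

Taking $q=1$ gives $M\ge c\sigma^\eta$. Hence $\dot\sigma\ge c\sigma^{1+\eta}$, and $S$ is finite. Finally $\sigma\ge\mu\to\infty$. \fin

\subsection{Convergence of the local exponent}

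Set $\kappa=\eta/2$ and $V(q)=(\sigma q)^\kappa$.

\begin{lem}\label{doeblin}
\begin{itemize}
\item[(i)] There is a constant $C_1$ such that $\LL V\le C_1M$.
\item[(ii)] For each $L\ge1$ there is $c_L>0$ such that, for $q,q'\le L/\sigma$,
\[\int\min\big(J(q,r),J(q',r)\big)\,dr\ge c_LM .\]
\end{itemize}
\end{lem}

\pr (i) We use (\ref{upper}) and Lemma \ref{small}. The range $r\le q$ contributes at most $C\Phi(2q)q^{-\gamma}V(q)\le CM$. The range $r>q$ contributes at most
\[3\int_0^\infty\Phi(2r)V(2r)\,\pi(dr)\le CM\int_0^\infty\min(1,z^{-\eta})z^{\kappa-1}dz .\]

(ii) In this part, constants may depend on $L$. We have $E[\xi_s;\xi_s>4\sigma]\le\mu/4$. By (\ref{comp}), for $\varepsilon_0=8^{-1/(1-\gamma)}$,
\[E[\xi_s;\xi_s<\varepsilon_0\sigma]\le(\varepsilon_0\sigma)^{1-\gamma}M\le\mu/4 .\]
So $E[\xi_s;\varepsilon_0\sigma\le\xi_s\le4\sigma]\ge\mu/2$. For $1\le\sigma\rho\le L+3$, this gives
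\[cM\le A(\rho)\le M,\qquad-A'(\rho)\ge c\sigma M,\qquad\Phi(\rho)\ge cM\sigma^{-\gamma}.\]
In the definition of $J$, keep only $\rho\le r+1/\sigma$. We obtain $J(q,r)\ge c\sigma M$ whenever $\sigma q\le L$ and $L+1\le\sigma r\le L+2$. \fin

The next proof adapts the weighted norm used by Hairer \& Mattingly \cite{HM} for Harris' theorem.

\begin{pro}\label{contract}
There is $\delta>0$ such that $|\zeta(q)-\zeta(0)|\le\sigma^{-\delta}(1+V(q))$ for all $s<S$ and $q\ge0$.
\end{pro}

\pr Choose $L\ge1$ with $\kappa L^\kappa/2>2C_1+2$. Then choose $\varepsilon\le1$ with $\varepsilon(2C_1+2)<c_L$, and set $\delta=\min(\varepsilon,\kappa/2)$. Put $\omega=\sigma^{-\delta}$ and
\[G(q,q')=\zeta(q)-\zeta(q')-\omega\big(1+\varepsilon V(q)+\varepsilon V(q')\big).\]
It is enough to show that $G$ remains negative. It is negative at $s=0$, and it tends to $-\infty$ as $q+q'\to\infty$, locally uniformly in $s$. Suppose that $G$ vanishes for the first time at $(s,q,q')$. Then $\dot G(q,q')\ge0$. The functions
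\begin{align*}
d_1(r)&=-G(r,q')=\omega\varepsilon\big(V(r)-V(q)\big)-\big(\zeta(r)-\zeta(q)\big),\\
d_2(r)&=-G(q,r)=\omega\varepsilon\big(V(r)-V(q')\big)+\big(\zeta(r)-\zeta(q')\big)
\end{align*}
are nonnegative, and $d_1+d_2=\omega(1+2\varepsilon V)\ge\omega$. Integrate $d_1$ against $J(q,\cdot)$ and $d_2$ against $J(q',\cdot)$. With $I$ denoting the integral in Lemma \ref{doeblin}(ii), we get
\[\LL\zeta(q)-\LL\zeta(q')\le\omega\,(2\varepsilon C_1M-I).\]
Since $\dot V=\kappa V\dot\sigma/\sigma$ and $\dot\omega=-\delta\omega\dot\sigma/\sigma$, relation (\ref{comp}) yields
\[\frac{\dot G(q,q')}{\omega M}\le\varepsilon\Big(2C_1+2-\frac\kappa2\big(V(q)+V(q')\big)\Big)-\frac IM .\]
If $\max(q,q')>L/\sigma$, the right side is negative by the choice of $L$. Otherwise it is negative by the choice of $\varepsilon$. This is a contradiction. \fin

\subsection{End of the proof}

Write $b=\zeta(0)$. By (\ref{upper}), $\int J(0,r)\,dr\le3M$. Proposition \ref{contract} and Lemma \ref{doeblin}(i) then give
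\[|\dot b|\le C\sigma^{-\delta}M\le C\sigma^{-\delta}\,\dot\sigma/\sigma .\]
Hence $b=\beta+O(\sigma^{-\delta})$ for some $\beta\in[0,1/2]$. By (\ref{zero}), $d\log\mu/d\log\sigma=1-b$, so that $\mu\sim c_2\sigma^{1-\beta}$.

Recall that $F_s(z)=(\sigma/\mu)\Phi(q)$, with $q=z/\sigma$. By (\ref{zero}) and (\ref{tangent}),
\begin{equation}\label{drift}
\frac{d\log F_s(z)}{d\log\sigma}=b+(1-b)\frac{A(q)}M-\theta(q)=-A(q)\int_0^q(\zeta-b)\Big(\frac1A\Big)'dr .
\end{equation}
The last term is at most $\sigma^{-\delta}(1+z^\kappa)$ in absolute value. Thus $F_s$ converges pointwise to a Bernstein function $F$. By Lemma \ref{small} and (\ref{comp}),
\begin{equation}\label{dom}
z-z^2/2\le F_s(z)\le\min(z,Cz^{\gamma-\eta}).
\end{equation}
So $F$ has no constant term and no linear term, and its L\'evy measure $\nu$ satisfies $\int x\,\nu(dx)=1$.

We have $F_s'\to F'$. By (\ref{dom}) and subadditivity, dominated convergence gives $DF_s(z)\to DF(z)=\int x^\gamma e^{-zx}\nu(dx)$ for every $z\ge0$. Since $A(q)=\mu\sigma^{\gamma-1}DF_s(z)$, and since (\ref{drift}) tends to $0$, we obtain (\ref{profile}). We also obtain $M\sim C\sigma^{\gamma-\beta}$. As $M\ge c\sigma^\eta$, this forces $\beta<\gamma$. Then $\dot\sigma\sim C\sigma^{1+\gamma-\beta}$, which integrates to $\sigma\sim c_1(S-s)^{-1/(\gamma-\beta)}$.

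It remains to show that $\beta>0$. By concavity and (\ref{dom}),
\[DF(z)\le\frac{F(z)}z\int_0^zr\,\pi(dr)+\int_z^\infty F(2r)\,\pi(dr)\le Cz^{-\eta}.\]
Suppose that $\beta=0$. Then (\ref{profile}) shows that $F$ is bounded, so $\nu$ is finite. Set $\hat\nu(z)=\int e^{-zx}\nu(dx)$. By (\ref{profile}) and H\"older's inequality,
\[z|\hat\nu'|\le C\,DF\le C|\hat\nu'|^\gamma\,\hat\nu^{1-\gamma}.\]
Hence $|\hat\nu'|/\hat\nu\le Cz^{-1/(1-\gamma)}$, which is integrable at infinity. This contradicts $\hat\nu(\infty)=0$. So $\beta>0$, and (\ref{profile}) gives $F(\infty)=\infty$, that is, $\nu$ is infinite. \fin

\section{Sampling blocks: proof of Theorem \ref{biased}}\label{sample}

\subsection{A local limit theorem}

Let $\chi(dx)=x\,\nu(dx)$. Functions are taken to vanish on $(-\infty,0]$.

\begin{lem}\label{local}
The potential density $u$ exists, and is continuous and nonincreasing on $(0,\infty)$. For each $j\ge1$, as $s\uparrow S$,
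\[\mu^j\sigma^{1-j}u_s^{*j}(\lfloor\sigma x\rfloor)\longrightarrow u^{*j}(x)\]
locally uniformly on $(0,\infty)$. For every $x>0$,
\begin{equation}\label{consist}
x\,u^{*j}(x)=j\,\big(\chi*u^{*(j+1)}\big)(x).
\end{equation}
\end{lem}

\pr The measure $(\mu/\sigma)\sum_nu_s(n)\delta_{n/\sigma}$ has Laplace transform $1/F_s$. It therefore converges vaguely to the potential measure, which has no atom at $0$ since $F(\infty)=\infty$. By Proposition \ref{mono}, the limit has a nonincreasing density $u$, and $\mu u_s(\lfloor\sigma x\rfloor)\to u(x)$ at each continuity point of $u$.

By (\ref{tagged}), $w_s(n)=\sum_{x\le n}xp_s(x)u_s(n-x)$ is the probability that a circle with $n$ places is not full. In particular $w_s(n)\le1$. The measure $\sigma^{-1}\sum_nw_s(n)\delta_{n/\sigma}$ has Laplace transform $F_s'/F_s$. This converges to $F'/F$, the Laplace transform of $w=\chi*u$. Hence $w\le1$ almost everywhere.

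The right side of (\ref{consist}) equals $j\,w*u^{*j}$. It is continuous, as the convolution of a bounded function with a locally integrable one. Both sides of (\ref{consist}) have Laplace transform $jF'F^{-j-1}$, so they agree almost everywhere. For $j=1$, this shows that the monotone function $u$ is continuous. Then each $u^{*j}$ is continuous on $(0,\infty)$, and (\ref{consist}) holds everywhere.

Finally, by monotonicity, $\mu u_s(\lfloor\sigma x\rfloor)$ converges to $u$ locally uniformly on $(0,\infty)$, and it also converges in $L^1_{\rm loc}[0,\infty)$. These two properties pass to convolution powers. \fin

\subsection{Tightness and identification}

Let $m/\sigma\to y$. The mean number of blocks of size $x<m$ is $m\,p_s(x)u_s(m-x)$. For $\varepsilon<y/3$ and $m$ large, Lemmas \ref{small} and \ref{local} and relation (\ref{comp}) give
\[E\sum_i\Big(\frac{B_i^m(s)}\sigma\Big)^\gamma1_{B_i^m(s)\le\varepsilon\sigma}\le m\,u_s(\lfloor m/2\rfloor)\,\sigma^{-\gamma}\,CM\varepsilon^\eta\le C(y)\,\varepsilon^\eta .\]
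At most $m/(\varepsilon\sigma)$ blocks are larger than $\varepsilon\sigma$. Hence $B^m(s)/m$ is tight in $\ell_\gamma$, and every limit point lies in $\Delta$.

As in \cite[Section 5.2]{CL}, we now sample the blocks one after another, with probabilities proportional to their sizes. We may take as first block the one that contains a given place. By Theorem \ref{product}, the sizes read clockwise from this block are $(x_1',\dots,x_k')$ with probability $x_1'\prod_ip_s(x_i')$. The positions of the next $j-1$ sampled blocks can be chosen in $(k-1)!/(k-j)!$ ways, and
\[\sum_{k\ge j}\frac{(k-1)!}{(k-j)!}\,p_s^{*(k-j)}=(j-1)!\ u_s^{*j}.\]
So, for $x_1+\dots+x_j<m$, the first $j$ sampled sizes are $x_1,\dots,x_j$ with probability
\[\frac{(j-1)!\ u_s^{*j}(m-x_1-\dots-x_j)}{\prod_{i<j}(m-x_1-\dots-x_i)}\prod_{i\le j}x_i\,p_s(x_i).\]
By Theorem \ref{critical}, $\sigma/\mu$ times the law of $\xi_s/\sigma$ converges vaguely to $\nu$ on $(0,\infty)$. Together with Lemma \ref{local}, this shows that, after division of the sizes by $\sigma$, the law above converges vaguely to (\ref{law}) on $\{x_i>0,\ \sum x_i<y\}$. Size-biased sampling is weakly continuous on $\Delta$ \cite{DJ}. So every limit point satisfies (\ref{law}).

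By (\ref{consist}), integrating out $x_{j+1}$ in formula (\ref{law}) for $j+1$ gives the formula for $j$. Thus, on $\{R_1<y\}$, all partial sums remain below $y$, and (\ref{law}) gives the law of the whole sequence. On the complement there is a single block. Hence the limit point is unique.

Finally, $\Pr(R_1<y)=w(y)$. A smaller $y$ corresponds to a later time, hence to a larger first block, so $w$ is nondecreasing. By (\ref{profile}), $z\int_0^\infty e^{-zy}w(y)\,dy=zF'(z)/F(z)$ tends to $\beta$ as $z\to\infty$, and to $1$ as $z\to0$. So $w(0+)=\beta$ and $w(\infty)=1$. \fin

\section{Parking and the standard coalescent}\label{coal}

\subsection{Three properties of the coalescent}

Set $H(x)=\sum x_i^\gamma$ and $Q(x)=\sum x_i^2$. Let $Y$ be a $K$-coalescent started from finitely many clusters with total mass $1$, and let $N(t)$ be its number of clusters. Define $\tau(b)$ by
\[\int_0^{\tau(b)}H(Y(t))\,dt=b .\]

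\begin{lem}\label{three}
\begin{itemize}
\item[(i)] $H(Y(t))$ is nonincreasing, $H(Y(t))\ge Y_1(t)^{\gamma-1}\ge1$, and $EH(Y(t))\le1/(1-e^{-ct})$.
\item[(ii)] For $t\le t'$, $\|Y(t')-Y(t)\|_2^2\le Q(Y(t'))-Q(Y(t))$. For finite stopping times $T\le T'\le T+\varepsilon$, $E[Q(Y(T'))-Q(Y(T))]\le2\varepsilon$.
\item[(iii)] The process $b\mapsto N(\tau(b))-1$ is a pure death process with unit rate per individual. Moreover $\tau(b)\ge b/H(Y(0))$, and $\tau(b')-\tau(b)\le b'-b$ for $b\le b'$.
\end{itemize}
\end{lem}

\pr (i) The first two assertions are clear. A merger of $x\le x'$ lowers $H$ by at least $(2-2^\gamma)x^\gamma$, and it occurs at a rate at least $x'^\gamma$. So the drift of $H$ is at most $-c(H^2-\sum x_i^{2\gamma})\le-cH(H-1)$, with $c=1-2^{\gamma-1}$. Jensen's inequality gives the same differential inequality for $EH$, and we integrate it.

(ii) The first inequality is as in \cite{A97}. The partial sums of $Y(t')$ dominate those of $Y(t)$, so Abel summation gives $\langle Y(t'),Y(t)\rangle\ge Q(Y(t))$. For the second, the drift of $Q$ is $\sum_{i<j}2x_ix_jK(x_i,x_j)\le2$.

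(iii) The total rate of mergers is $(N-1)H$. The bounds on $\tau$ follow from (i). \fin

\subsection{Restarting from the critical window}

For $m\ge y\ge1$, let $s(m,y)$ be the time at which $\sigma=m/y$. Set $T=t(s(m,y))$, as in (\ref{clock}), and
\[Y^{m,y}(t)=X^m(T+t).\]
By Proposition \ref{mean}, $Y^{m,y}$ is a $K$-coalescent started from $B^m(s(m,y))/m$. By Theorems \ref{biased} and \ref{feller}, it converges in law in $D([0,\infty),\ell_\gamma)$ to the $K$-coalescent $Y^y$ started from $B(y)$. In particular $H(Y^{m,y}(0))$ is tight for fixed $y$. By Lemma \ref{three}(ii), $Y^y$ has no fixed time of discontinuity.

We need two estimates. If $T>\varepsilon$, then $X_1^m(\varepsilon)\le X_1^m(T)$. So Lemmas \ref{early} and \ref{three}(i) give, for every $\delta\in(0,1)$,
\[\Pr(T>\varepsilon)\le\frac{\delta^{1-\gamma}}{1-e^{-c\varepsilon}}+\frac1{\delta^2y} .\]
Consequently
\begin{equation}\label{short}
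\lim_{y\to\infty}\ \sup_{m\ge y}\ \Pr(T>\varepsilon)=0 .
\end{equation}

Next, Theorem \ref{critical} gives $m/\mu\sim a(y)m^\beta$ at time $s(m,y)$, where $a(y)=y^{1-\beta}/c_2$. Let $N$ and $\tau$ refer to $Y^{m,y}$. Since $\beta>0$, we can combine Lemma \ref{early} with the law of large numbers for the death process of Lemma \ref{three}(iii). For every $b_0$ and every $\varepsilon\le1$, this gives
\begin{equation}\label{count}
\limsup_m\ \Pr\Big(\sup_{b\le b_0}\Big|\log\frac{N(\tau(b))}{a(y)m^\beta}+b\Big|>\varepsilon\Big)\le\frac C{\varepsilon^2y} .
\end{equation}

We shall use the following consequence of the completeness of the Prohorov metric. Let $Z^m$ take values in a complete separable metric space. Suppose that, for each $\delta>0$, there is a sequence $\tilde Z^m$ that converges in law, with $\limsup_m\Pr(d(Z^m,\tilde Z^m)>\delta)\le\delta$. Then $Z^m$ converges in law, and its limit is within distance $\delta$ of the limit of $\tilde Z^m$. We write the approximations for one value of the parameter. They hold jointly for finitely many values.

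\subsection{Proofs of Theorems \ref{standard} and \ref{entrance}}

Fix $t>0$ and $\varepsilon<\min(t,1)$. On $\{T\le\varepsilon\}$, Lemma \ref{three}(ii) gives
\[\|X^m(t)-Y^{m,y}(t)\|_2^2\le Q(X^m(t+\varepsilon))-Q(X^m(t)),\]
and the right side has mean at most $2\varepsilon$.

On the same event, $N^m(t)$ is the number of clusters of $Y^{m,y}$ at time $t-T$. Recall that $tH(Y^{m,y}(0))$ is tight. So (\ref{count}) shows that, outside a further event of probability at most $C/(\varepsilon^2y)+o(1)$,
\[\Big|\log\frac{N^m(t)}{m^\beta}-\log a(y)+\int_0^tH(Y^{m,y}(t'))\,dt'\Big|\le\varepsilon+\varepsilon H(X^m(t)).\]
The mean of $H(X^m(t))$ is bounded uniformly in $m$.

For fixed $y$, the pair $\big(Y^{m,y}(t),\int_0^tH(Y^{m,y})\big)$ converges in law. Take $\varepsilon$ small, then $y$ large, and use (\ref{short}). We conclude that $\big(X^m(t),\log(m^{-\beta}N^m(t))\big)$ converges in law in $\ell^2\times\mathbb R$. We also conclude that $Y^y(t)$ converges in law, as $y\to\infty$, to the limit $X(t)$ of $X^m(t)$.

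Since $\sum_ix_i1_{x_i\le\varepsilon}\le\varepsilon^{1-\gamma}H(x)$, Lemma \ref{three}(i) shows that $X(t)$ has total mass $1$. On $\Delta$, the $\ell^1$ and $\ell^2$ topologies coincide, so both convergences hold in $\Delta$. Finally $EQ(X^m(t))\le1/m+2t$, whence $EX_1(t)^2\le2t$. \fin

\subsection{Proof of Theorem \ref{phase}}

(i) Fix $y$. By Lemma \ref{early}, at time $s(m,y)$ the number of empty places is smaller than $\ell$ with probability tending to $1$. On this event $B_1^{m,\ell}\le B_1^m(s(m,y))$. So
\[\limsup_m\Pr(B_1^{m,\ell}>\delta m)\le\frac1{\delta^2y},\]
and $y$ is arbitrary.

(ii) Fix $t$, $y$ and $b$. By (\ref{count}), $N(\tau(b))>\ell$ with probability at least $1-C/y-o(1)$. If moreover $H(Y^{m,y}(0))\le b/t$, then $\tau(b)\ge t$, and
\[B_1^{m,\ell}/m\ge X_1^m(t)\ge H(X^m(t))^{-1/(1-\gamma)} .\]
By Lemma \ref{three}(i), $H(X^m(t))\to1$ in probability as $t\to\infty$, uniformly in $m$. It remains to let $m$, $b$, $y$ and $t$ tend to infinity, in this order.

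(iii) Let $\ell/m^\beta\to\lambda$. Take $\varepsilon\le1$, and $y$ so large that $b=\log(a(y)/\lambda)$ exceeds $2$. By (\ref{count}), with probability at least $1-C/(\varepsilon^2y)-o(1)$,
\[N(\tau(b-2\varepsilon))>\ell>N(\tau(b+2\varepsilon)).\]
On this event, $B^{m,\ell}/m$ is a value taken by $Y^{m,y}$ between these two times. For any $b'\in[b-2\varepsilon,b+2\varepsilon]$, Lemma \ref{three}(ii) then gives
\[\big\|B^{m,\ell}/m-Y^{m,y}(\tau(b'))\big\|_2^2\le Q\big(Y^{m,y}(\tau(b+2\varepsilon))\big)-Q\big(Y^{m,y}(\tau(b-2\varepsilon))\big).\]
By Lemma \ref{three}(ii) and (iii), the right side has mean at most $8\varepsilon$.

The function $H$ is continuous on $\ell_\gamma$, and it is at least $1$ on $\Delta$. So $\tau(b')$ is a continuous functional of the path. For all but countably many $b'$, the process $Y^y$ is almost surely continuous at time $\tau(b')$. For such a $b'$, $Y^{m,y}(\tau(b'))$ converges in law. Taking $\varepsilon$ small and then $y$ large, we obtain the convergence of $B^{m,\ell}/m$ in $\ell^2$. The approximating limits depend on $\ell$ only through $\lambda$, and so does the limit.

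On the event above, $H(B^{m,\ell}/m)\le H(Y^{m,y}(0))$, which is tight. So the limit has total mass $1$, and the convergence holds in $\Delta$. \fin

\section{Concluding remarks}

We have no closed form for $\beta$ or $\nu$. Theorem \ref{critical} expresses $\beta$ through the moments of the explicit system (\ref{ode}), and the error in that formula is $O(\sigma^{-\delta})$.

Our results concern the standard initial state, with $m$ equal masses. We expect that, for $\gamma<1$, every sequence of initial states whose largest mass tends to $0$ leads to the same process $X$, but we have not proved this.

Proposition \ref{mean} and Theorem \ref{product} hold, with the same proofs, for any kernel $f(x)+f(x')$, and Proposition \ref{mono} holds when $f$ is nondecreasing. The parking representation is therefore also available for $\gamma<0$ and for $\gamma>1$, where Section \ref{max} does not apply.

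\end{document}
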